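\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Coh}{\operatorname{H}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rad}{\mathfrak{r}}
\renewcommand{\mod}{\operatorname{mod}}
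\newcommand{\Fg}{\textup{\textbf{Fg}}}
\newcommand{\Fgb}{\textup{\textbf{Fgb}}}
\newcommand{\Fgt}{\textup{\textbf{Fgt}}}

\begin{document}

\title[Finite tensor categories over arbitrary fields]{Finitely generated cohomology for finite tensor categories over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, we prove that a finite tensor category has finitely generated cohomology precisely when its underlying algebra has finitely generated Hochschild cohomology, and we compute the difference between the two Krull dimensions. We then show that finite generation passes to central extensions of finite-dimensional Hopf algebras. In particular, the Etingof--Ostrik conjecture holds for every local Hopf algebra with local dual.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a finite group is finitely generated, by the work of Golod, Venkov, and Evens \cite{Go,V,E}, and Friedlander and Suslin \cite{FS} proved the same for finite group schemes. These theorems hold over every field. Etingof and Ostrik \cite{EO} conjectured that every finite tensor category $\C$ has the corresponding property, here called \Fgt. Their conjecture is known in a number of cases (see for example \cite{AAPW,NP}), but it remains open even for Hopf algebras.

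For a finite-dimensional algebra $A$ there is a parallel condition \Fg, formulated in \cite{EHSST} by means of Hochschild cohomology. Suppose that $\C$ is equivalent to $\mod A$. Bergh \cite[Theorem 2.4]{Be2} recently showed that \Fg\ for $A$ implies \Fgt\ for $\C$. When the ground field is algebraically closed, he also proved the converse, together with the equality of the Krull dimensions of $\HH^*(A)$ and $\Coh^*(\C)$. For Hopf algebras, the equivalence of the two conditions was already known over all fields; see \cite{NWW} and \cite[Lemma 4.2]{Be1}.

In this paper, we remove the assumption on the ground field $k$. We prove that \Fgt\ for $\C$ is always equivalent to \Fg\ for $A$, and that it implies \Fg\ for the algebra underlying any exact module category over $\C$. The equality of dimensions does not survive unchanged. When the finiteness conditions hold, the correct formula is
$$\Kdim \HH^*(A) = \Kdim \Coh^*(\C) + \dim_K \Omega_{K/k},$$
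where $K = \End_{\C}(\unit)$ and $\Omega_{K/k}$ is the module of K\"ahler differentials. The difficulty is inseparability, which can produce Hochschild cohomology that $\Coh^*(\C)$ does not account for. We control it with Kodaira--Spencer classes coming from derivations of $k$. The same method shows, for every finite-dimensional algebra, that \Fg\ is invariant under all field extensions and equivalent to its bimodule version.

We do not settle the conjecture itself, but we obtain new cases of it. In positive characteristic, we show that \Fg\ lifts along flat deformations over $k[x]/(x^m)$. It follows that \Fgt\ is inherited by central extensions of Hopf algebras, and that it holds for every finite-dimensional Hopf algebra which is local and has a local dual. This class contains all finite-dimensional connected graded Hopf algebras (without Koszul signs). Wilkerson \cite{Wi} proved finite generation for the cocommutative ones.

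\section{Field extensions and Hochschild cohomology}\label{sec:fields}

Fix an arbitrary field $k$. The letters $A$ and $B$ denote finite-dimensional $k$-algebras, their modules are finitely generated left modules, and all equivalences are $k$-linear. We write $\rad$ for the radical of $A$ and $A^{\e}$ for $A \ot_k A^{\op}$. For a field extension $E$ of $k$, we put $A_E = A \ot_k E$, and $\HH^*(A_E)$ means Hochschild cohomology over $E$, so that $\HH^*(A_E) = \HH^*(A) \ot_k E$.

The ring $\HH^*(A)$ is graded-commutative. For each module $M$, the functor $- \ot_A M$ gives a ring homomorphism $\psi_M \colon \HH^*(A) \to \Ext_A^*(M,M)$, and the actions on $\Ext_A^*(M,N)$ through $\psi_M$ and $\psi_N$ agree up to sign \cite[Corollary 1.3]{SS}. Under the standard isomorphism
\begin{equation}\label{eq:hom}
\Ext_A^*(M,N) \simeq \HH^*(A, \Hom_k(M,N)),
\end{equation}
the action is the cup product, and $\psi_M$ is induced by $A \to \End_k(M)$. If $W$ is a bounded complex of modules, we let $\HH^*(A)$ act on $\Ext_A^*(W,N)$ through $\psi_N$.

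\begin{definition}
(1) The algebra $A$ satisfies \Fg\ if $\HH^*(A)$ is a finitely generated algebra, over which $\Ext_A^*(M,M)$ is finitely generated for every module $M$.

(2) It satisfies \Fgb\ if $\HH^*(A)$ is a finitely generated algebra, over which $\HH^*(A,V)$ is finitely generated for every $V \in \mod A^{\e}$.

(3) A finitely generated graded subalgebra $R \subseteq \HH^*(A)$ is \emph{large} if $\Ext_A^*(M,N)$ is a finitely generated $R$-module for all modules $M,N$.
\end{definition}

Since $R$ is Noetherian, it suffices to test (3) on simple modules. Note also that \Fg\ says exactly that $\HH^*(A)$ itself is large. We need two elementary facts about cones in the derived category.

\begin{lemma}\label{lem:cone}
Let $R \subseteq \HH^*(A)$ be a finitely generated graded subalgebra, let $\eta \in \HH^{2n}(A)$ with $n \ge 1$, and let $W$ be the cone of $\psi_M(\eta) \colon M \to M[2n]$. If $\Ext_A^*(W,N)$ is finitely generated over $R$, then $\Ext_A^*(M,N)$ is finitely generated over $R[\eta]$.
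\end{lemma}

\begin{proof}
Put $L = \Ext_A^*(M,N)$. The long exact sequence embeds $L/\eta L$ into a shift of $\Ext_A^*(W,N)$, so $L / \eta L$ is finitely generated over $R$. By induction on the degree, homogeneous lifts of its generators generate $L$ over $R[\eta]$.
\end{proof}

\begin{remark}\label{rem:periodic}
Let $F$ be a field and $\Lambda = F[u]/(u^m)$ with $m \ge 2$. The space $\Ext_{\Lambda}^2(F,F)$ is spanned over $F$ by the class of
$$0 \to F \to \Lambda \xrightarrow{u} \Lambda \to F \to 0.$$
Hence the cone of any nonzero element of it is isomorphic to a shift of the complex $\Lambda \xrightarrow{u} \Lambda$.
\end{remark}

Let $\partial$ be a derivation of the field $k$. A \emph{connection} on a $k$-vector space is an additive endomorphism $\nabla$ with $\nabla(\lambda v) = \partial(\lambda) v + \lambda \nabla(v)$ for $\lambda \in k$. One obtains a connection by applying $\partial$ to the coordinates in a basis. Given a connection on an algebra $B$, the map
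$$c_B(a,b) = \nabla(ab) - \nabla(a)b - a \nabla(b)$$
is $k$-bilinear, and it is a Hochschild cocycle. Two connections differ by a linear map, so its class $\kappa(B) \in \HH^2(B)$ depends only on $\partial$. This is the classical \emph{Kodaira--Spencer class}.

\begin{lemma}\label{lem:KS}
\emph{(1)} We have $\psi_M(\kappa(B)) = 0$ for every $B$-module $M$.

\emph{(2)} We have $\kappa(A \ot_k B) = \kappa(A) \ot 1 + 1 \ot \kappa(B)$.

\emph{(3)} If $\kappa(B) = 0$, then $\partial$ extends to a derivation of the ring $B$.
\end{lemma}

\begin{proof}
For (1), choose a connection $\nabla_M$ on $M$. The formula $b \mapsto \nabla_M b - b \nabla_M - \nabla(b)$ defines a $k$-linear map $B \to \End_k(M)$, whose coboundary is the image of $c_B$.

For (2), use the connection $a \ot b \mapsto \nabla(a) \ot b + a \ot \nabla(b)$. Its cocycle sends $(a \ot b, a' \ot b')$ to $c_A(a,a') \ot bb' + aa' \ot c_B(b,b')$.

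For (3), if $c_B$ is the coboundary of a linear map $g$, then $\nabla + g$ is both a derivation and a connection, and so it extends $\partial$.
\end{proof}

The next result is the key step. Its proof is in the spirit of Gulliksen's finiteness theorem \cite{Gu}. The additional point is that the periodicity operator of an inseparable extension is realized by a class in $\HH^2(A)$.

\begin{proposition}\label{prop:ascent}
If $\HH^*(A)$ has a large subalgebra, then so has $\HH^*(A_E)$, for every finite field extension $E$ of $k$.
\end{proposition}

\begin{proof}
Let $R \subseteq \HH^*(A)$ be large, and let $M,N$ be $A_E$-modules. By adjunction,
\begin{equation}\label{eq:induced}
\Ext_{A_E}^*(E \ot_k M, N) \simeq \Ext_A^*(M,N),
\end{equation}
and this is finitely generated over $R \ot_k E$. If $E/k$ is separable, then $M$ is a direct summand of $E \ot_k M$, so $R \ot_k E$ is large.

By passing through a tower of extensions, we may now assume that $k$ has characteristic $p$ and that $E = k(\tau)$, where $\tau^p = a \in k \setminus k^p$. Choose a derivation $\partial$ of $k$ with $\partial(a) = 1$. It cannot be extended to $E$, since every derivation of $E$ kills $\tau^p$. Thus $\kappa(E)$ is a nonzero element of $\Ext^2_{E \ot_k E}(E,E)$.

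We have $E \ot_k E \simeq E[u]/(u^p)$. By Remark \ref{rem:periodic}, the cone of $\kappa(E)$ is therefore a complex with two terms, both equal to $E \ot_k E$. Applying $- \ot_E M$, we see that the cone of $\psi_M(1 \ot \kappa(E))$ is a complex of $A_E$-modules with two terms, both equal to $E \ot_k M$. On the other hand, Lemma \ref{lem:KS}, applied to the $k$-algebra $A \ot_k E$, gives
$$\psi_M(\kappa(A) \ot 1) = - \psi_M(1 \ot \kappa(E)).$$
The cocycle representing $\kappa(A) \ot 1$ is $E$-bilinear, so the left-hand side is the action of an element of $\HH^2(A_E)$. Now \eqref{eq:induced} and Lemma \ref{lem:cone} show that $R[\kappa(A)] \ot_k E$ is large.
\end{proof}

\begin{theorem}\label{thm:algebras}
For a finite-dimensional algebra $A$ over any field $k$, the following are equivalent:
\begin{enumerate}
\item[\emph{(1)}] $A$ satisfies \Fg;
\item[\emph{(2)}] $\HH^*(A)$ has a large subalgebra;
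\item[\emph{(3)}] $A$ satisfies \Fgb;
\item[\emph{(4)}] the $E$-algebra $A_E$ satisfies \Fg\ for some field extension $E$ of $k$;
\item[\emph{(5)}] the $E$-algebra $A_E$ satisfies \Fg\ for every field extension $E$ of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) and (5) $\Rightarrow$ (4) are clear, and (3) $\Rightarrow$ (1) follows from \eqref{eq:hom}. Cohomology commutes with extension of the ground field, and finite generation of algebras and modules descends along such an extension. Thus \Fg\ and \Fgb\ both descend from $A_E$ to $A$. In particular, (4) implies (1).

Assume (2), and choose a finite splitting field $F$ for $A$. By Proposition \ref{prop:ascent}, there is a large subalgebra $R \subseteq \HH^*(A_F)$. Every simple $A_F$-bimodule has the form $\Hom_F(S,T)$ for simple modules $S,T$. By \eqref{eq:hom} and induction on length, $\HH^*(A_F,V)$ is finitely generated over $R$ for every bimodule $V$, including $V = A_F$. So $A_F$ satisfies \Fgb, and (3) follows by descent. This proves that (1), (2), (3) are equivalent, over every field.

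Finally, with $F$ and $R$ as above, let $E$ be any extension of $k$, and let $E'$ be a common extension of $E$ and $F$. The simple $A_{E'}$-modules are extended from $F$, so $R \ot_F E'$ is large. Hence $A_{E'}$ satisfies \Fg, and then so does $A_E$. Thus (2) implies (5).
\end{proof}

\begin{remark}
The argument with simple bimodules comes from \cite[Proposition 2.4]{EHSST}. The equivalence of \Fg\ and \Fgb\ is listed in \cite[Section 2.1]{NWW} without restriction on the field, with a reference to that argument. However, the argument does not apply when $A/\rad \ot_k A/\rad$ fails to be semisimple, and this case is excluded in \cite[Lemma 3.2]{Be1}. It is covered by Proposition \ref{prop:ascent}.

Since \Fgb\ is invariant under separable equivalence by \cite[Section 3]{Be1}, it follows that \Fg\ is as well, over every field. In other words, the semisimplicity assumptions in \cite[Corollary 3.8]{Be1} can be dropped.
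\end{remark}

\section{Finite tensor categories and module categories}\label{sec:tensor}

We use the conventions of \cite{Be2}, and refer to \cite{EGNO} for background. A finite tensor category $(\C, \ot, \unit)$ over $k$ is thus a rigid monoidal category which is equivalent to $\mod A$ for some $A$, with $k$-bilinear tensor product and simple unit object. For instance, one may take $A = \End_{\C}(P)^{\op}$ for any projective generator $P$. The ring $K = \End_{\C}(\unit)$ is a finite field extension of $k$, and we do not assume that it equals $k$.

The algebra $A$ is selfinjective, so duals of projective generators are projective generators. The tensor product is exact, and the tensor product of two nonzero objects is nonzero. The cohomology ring $\Coh^*(\C) = \Ext_{\C}^*(\unit,\unit)$ is graded-commutative, and it acts on $\Ext_{\C}^*(X,Y)$ through the functor $- \ot X$.

\begin{definition}
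The category $\C$ satisfies \Fgt\ if $\Coh^*(\C)$ is a finitely generated algebra, over which $\Ext_{\C}^*(X,X)$ is finitely generated for every $X \in \C$.
\end{definition}

When $\mod B$ is a left $\C$-module category, we require the action to be $k$-bilinear and exact in each variable. The functor $X \ot -$ then has the exact right adjoint ${}^*X \ot -$, and so it preserves projective modules. The module category is called \emph{exact} if $P \ot M$ is projective for every projective $P \in \C$ and every module $M$. The category $\C$ is exact over itself.

The following criterion is needed only for the dimension formula. It is a case of the principle that simple algebras in $\C$ are exact \cite[Theorem 7.1]{CSZ}. We give a direct proof, valid in our generality, which adapts the use of Perron--Frobenius theory in \cite{KMMZ}.

\begin{lemma}\label{lem:exact}
Let $B$ be selfinjective, and let $\mod B$ be a $\C$-module category. Suppose that there is a simple $B$-module $U$ such that $P \ot U$ is a projective generator whenever $P$ is a projective generator of $\C$. Then $\mod B$ is exact.
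\end{lemma}

\begin{proof}
Let $P_1, \dots, P_n$ be the indecomposable projective objects of $\C$, and let $P$ be their direct sum. Call a map between projective $B$-modules \emph{radical} if its image lies in the radical of the target.

We first claim that if $g \colon Q \to Q'$ is a nonzero map between projective modules, then $P \ot g$ is not radical. Indeed, ${}^*P \ot U$ is an injective cogenerator, so there is a map $h \colon Q' \to {}^*P \ot U$ with $hg \neq 0$. Its adjoint $P \ot Q' \to U$ has nonzero composite with $P \ot g$. As $U$ is simple, the claim follows.

For a simple object $S \in \C$ we have $\Hom_{\C}(P \ot P_i, S) \simeq \Hom_{\C}(P, S \ot P_i^*) \neq 0$. Hence $P \ot P_i$ is a projective generator, and similarly so is $P_i \ot P$. Left and right multiplication by $[P]$ on the real split Grothendieck group of projective objects are therefore given by strictly positive matrices. By the Perron--Frobenius theorem, there are elements $r = \sum r_i [P_i]$ and $r' = \sum r_i' [P_i]$ with positive coefficients such that $[P]r = \lambda r$ and $r'[P] = \lambda' r'$. Computing $r'[P]r$ in two ways gives $\lambda = \lambda'$. For a $B$-module $M$, put
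$$w(M) = \sum_i r_i' \operatorname{length}(P_i \ot M).$$
Then $w$ is additive, it is positive on nonzero modules, and $w(P \ot M) = \lambda w(M)$.

Every map $f \colon Q \to Q'$ between projective modules is isomorphic to a direct sum $f' \oplus f''$, with $f'$ invertible and $f''$ radical. The source of $f'$ is the projective cover of the image of $Q$ in the top of $Q'$. Let $\rk(f)$ be the value of $w$ on this module. Then $\rk$ is additive on direct sums, it vanishes exactly on the radical maps, and
$$\rk(P \ot f) = \lambda \rk(f) + \rk(P \ot f'').$$

Now let $f$ be a projective presentation of a module $M$, and put $f_i = P_i \ot f$. The equality $[P]r = \lambda r$ gives
$$\sum_i r_i \rk(P \ot f_i) = \lambda \sum_i r_i \rk(f_i).$$
Comparing the last two formulas, we find that $\rk(P \ot f_i'') = 0$ for all $i$. By the claim, $f_i'' = 0$. Hence the cokernel $P_i \ot M$ of $f_i$ is projective.
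\end{proof}

For a graded vector space $V$ with finite-dimensional components, let $\gamma(V)$ be the least integer $c \ge 0$ such that $\dim V_n = O(n^{c-1})$. If $V$ is a finitely generated module over a finitely generated graded-commutative algebra $R$, then $\gamma(V) \le \gamma(R)$, and $\gamma(V)$ is the order of the pole at $t = 1$ of the Hilbert series of $V$ \cite[Section 5.3]{B}. The Krull dimension $\Kdim R$ is $\gamma(R)$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a finite tensor category over an arbitrary field $k$, and let $A$ be any finite-dimensional $k$-algebra with $\mod A$ equivalent to $\C$. The following are equivalent:
\begin{enumerate}
\item[\emph{(1)}] $\C$ satisfies \Fgt;
\item[\emph{(2)}] $A$ satisfies \Fg;
\item[\emph{(3)}] the block of $A$ to which $\unit$ belongs satisfies \Fg;
\item[\emph{(4)}] the ring $\Ext_A^*(A/\rad, A/\rad)$ is right Noetherian;
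\item[\emph{(5)}] $B$ satisfies \Fg\ whenever $\mod B$ is a $\C$-module category in which $P \ot M$ has finite projective dimension for all projective $P \in \C$ and all $M \in \mod B$.
\end{enumerate}
In particular, \emph{(1)} implies \Fg\ for every exact $\C$-module category $\mod B$. When these conditions hold, then with $K = \End_{\C}(\unit)$ we have
$$\Kdim \HH^*(A) = \Kdim \Coh^*(\C) + \dim_K \Omega_{K/k}.$$
\end{theorem}

\begin{proof}
We shall use the following form of the Eckmann--Shapiro lemma \cite[Theorem 2.1]{Be1}. If $(F,G)$ is an adjoint pair of exact functors between abelian categories with enough projectives, then $\Ext^*(FX,Y) \simeq \Ext^*(X,GY)$ as right modules over $\Ext^*(X,X)$.

Assume (1), and let $B$ be as in (5). For $X \in \C$, the $B$-module $X \ot B$ is a bimodule, and $X \ot M \simeq (X \ot B) \ot_B M$ naturally in $X$ and $M$. Since $X \ot -$ is exact, this bimodule is projective as a right module. The exact functor $X \mapsto X \ot B$ sends $\unit$ to $B$, and so it induces a homomorphism of graded algebras
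$$\rho \colon \Coh^*(\C) \to \HH^*(B), \qquad \psi_M(\rho(\eta)) = \eta \ot M.$$
By Theorem \ref{thm:algebras}, it suffices to show that the image of $\rho$ is large.

Let $M,N$ be $B$-modules, and let $P$ be a projective generator of $\C$. Replacing $M$ by a syzygy changes $\Ext_B^*(M,N)$ only by a shift and in finitely many degrees. As $P \ot -$ is exact and preserves projectives, we may therefore assume that $P \ot M$ is projective. The exact functor $- \ot M \colon \C \to \mod B$ has a right adjoint $G$, which is exact because $- \ot M$ preserves projectives. Hence
$$\Ext_B^*(M,N) \simeq \Ext_{\C}^*(\unit, GN)$$
as $\Coh^*(\C)$-modules. The right-hand side is a direct summand of $\Ext_{\C}^*(\unit \oplus GN, \unit \oplus GN)$, so it is finitely generated. This proves (5).

Applying (5) to $\C$ itself gives (2), and (2) clearly implies (3) and (4). We next check that each of (3) and (4) implies that $\Ext_{\C}^*(\unit,S)$ is a Noetherian right $\Coh^*(\C)$-module for every simple object $S$. Under (3), this module is zero if $S$ lies outside the block. Otherwise it is Noetherian over the Hochschild cohomology ring of the block, which acts through $\Coh^*(\C)$. Under (4), put $\Gamma = \Ext_A^*(A/\rad,A/\rad)$, and let $\epsilon \in \Gamma$ be the projection onto a summand isomorphic to $\unit$. Then $\epsilon \Gamma \epsilon = \Coh^*(\C)$, and every submodule $L$ of $\Gamma \epsilon = \Ext_A^*(\unit, A/\rad)$ satisfies $L = (L\Gamma)\epsilon$. So $\Gamma\epsilon$ is Noetherian.

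We now conclude as in \cite{Be2}. The ring $\Coh^*(\C)$ is Noetherian, hence finitely generated. By induction on length, $\Ext_{\C}^*(\unit,Y)$ is finitely generated for every $Y$. Since $\Ext_{\C}^*(X,X) \simeq \Ext_{\C}^*(\unit, X \ot X^*)$, statement (1) follows.

It remains to prove the formula. Put $d = \Kdim \Coh^*(\C)$ and $s = \dim_K \Omega_{K/k}$. Let $K$ act on each object $X \simeq X \ot \unit$ through the second factor. This makes $A$ a $K$-algebra, in such a way that all the functors $Y \ot -$ are $K$-linear. Choose a finite normal extension $E$ of $k$ which contains $K$ and splits $A$, and put $\Lambda = K \ot_k E$. Then $A_E = A \ot_K \Lambda$.

The algebra $A_E$ satisfies \Fg\ by Theorem \ref{thm:algebras}, and as a bimodule it is filtered by bimodules $\Hom_E(S,T)$ with $S,T$ simple. Consequently
\begin{equation}\label{eq:max}
\Kdim \HH^*(A) = \Kdim \HH^*(A_E) = \max_{S,T} \gamma \left( \Ext_{A_E}^*(S,T) \right).
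\end{equation}

The local factors of $\Lambda$ correspond to the $k$-embeddings $\sigma \colon K \to E$. Each is an Artinian complete intersection with residue field $E$. Its cotangent space is $\Omega_{K/k} \ot_{K,\sigma} E$, which has dimension $s$. By Tate's theorem \cite{T}, the Betti numbers $b_j$ of its residue field satisfy
$$\sum_j b_j t^j = \frac{(1+t)^s}{(1-t^2)^s} = \frac{1}{(1-t)^s}.$$
Put $A_{\sigma} = A \ot_{K,\sigma} E$ and $U_{\sigma} = \unit \ot_{K,\sigma} E$. The algebra $A_{\sigma}$ is a selfinjective quotient of $A_E$, and $U_{\sigma}$ is a simple module over it because $\End_A(\unit) = K$. The K\"unneth formula over $K$ gives
$$\Ext_{A_E}^*(U_{\sigma},U_{\sigma}) \simeq \Coh^*(\C) \ot_K \Ext_{\Lambda}^*(E,E).$$
The Hilbert series of this space has a pole of order $d+s$ at $t=1$. So the maximum in \eqref{eq:max} is at least $d+s$.

For the opposite inequality, let $S$ and $T$ be simple $A_E$-modules. Since $\Lambda$ is central, $S$ is an $A_{\sigma}$-module for some $\sigma$. An $A_{\sigma}$-module is an object $X \in \C$ together with a $K$-algebra homomorphism $E \to \End_{\C}(X)$. As the functors $Y \ot -$ are $K$-linear, $\mod A_{\sigma}$ is a $\C$-module category, and $Y \ot U_{\sigma} \simeq Y \ot_{K,\sigma} E$. By Lemma \ref{lem:exact}, this module category is exact.

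Let $P_{\bullet}$ be the minimal projective resolution of $\unit$. Since $\Ext_A^*(\unit, A/\rad)$ is finitely generated over $\Coh^*(\C)$, the lengths of the $P_i$ have rate of growth at most $d$. By exactness, $P_{\bullet} \ot S$ is a projective resolution of $S$ over $A_{\sigma}$, again with rate of growth at most $d$. Moreover, applying $A \ot_K -$ to the minimal resolution of $E$ over $\Lambda$ shows that $\Ext_{A_E}^j(A_{\sigma},T)$ has dimension at most $b_j \dim T$. The change of rings spectral sequence
$$\Ext_{A_{\sigma}}^i \left( S, \Ext_{A_E}^j(A_{\sigma},T) \right) \Longrightarrow \Ext_{A_E}^{i+j}(S,T)$$
now gives $\gamma(\Ext_{A_E}^*(S,T)) \le d+s$, as required.
\end{proof}

\begin{remark}
(1) Under the conditions of the theorem, the two Krull dimensions agree if and only if $K$ is separable over $k$. This holds when $k$ is perfect, and over any field when $\End_{\C}(\unit) = k$. For an example where they differ, take $K = k(a^{1/p})$ with $a \notin k^p$, and $\C = \mod K$ with the tensor product over $K$. Then $\Coh^*(\C) = K$, whereas $\HH^n(K) \simeq K$ for all $n$.

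(2) The functor $X \mapsto X \ot B$ was used by Shimizu \cite{Sh} to describe the Hochschild cohomology of exact module categories, and the adjunction argument is standard; cf.\ \cite{NP}. Over an algebraically closed field, these ideas suffice for (1) $\Rightarrow$ (5). The passage to arbitrary fields rests on Theorem \ref{thm:algebras}.
\end{remark}

\section{Central extensions and cohomology}\label{sec:central}

We now turn to the conjecture itself. Theorem \ref{thm:main} allows us to work with \Fg, where no tensor structure has to be preserved.

The proof of the next theorem is modelled on the inductive arguments for $p$-groups and for connected cocommutative Hopf algebras \cite{Go,E,Wi}. Wilkerson's argument uses Steenrod operations and the Kudo transgression theorem. We replace these by a computation in an Ore extension of the Hochschild complex. The use of $p$-th powers in the first step is also found in \cite{NWW}.

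\begin{theorem}\label{thm:deformation}
Let $k$ have characteristic $p > 0$. Let $x$ be a central element of a finite-dimensional algebra $B$, with $x^m = 0$, and suppose that $B$ is free over $\Lambda = k[x]/(x^m)$. If $B/xB$ satisfies \Fg, then so does $B$.
\end{theorem}

\begin{proof}
We may assume that $m \ge 2$. Put $\bar{B} = B/xB$, and fix a $\Lambda$-basis of $B$ containing $1$. Let $C$ be the normalized Hochschild cochain complex of $B$ over $k$, with differential $\delta$ and the cup product. Let $C_{\Lambda} \subseteq C$ be the subalgebra of $\Lambda$-multilinear cochains. Its cohomology $\Coh_{\Lambda}$ is the Hochschild cohomology of $B$ over $\Lambda$. This ring is graded-commutative, and we let $R$ be its image in $\HH^*(B)$.

\smallskip
\emph{Step 1. The algebra $\Coh_{\Lambda}$ is finitely generated. If $W$ is a bounded complex of $B$-modules which is perfect over $\Lambda$, then $\Ext_B^*(W,N)$ is finitely generated over $R$ for every module $N$.}

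For a module $V$ over $B \ot_{\Lambda} B^{\op}$, write $\Coh_{\Lambda}(V)$ for the cohomology of the normalized $\Lambda$-multilinear cochains with values in $V$. Since $B/\Lambda$ is free over $\Lambda$, short exact sequences of coefficients give long exact sequences. If $xV = 0$, then $\Coh_{\Lambda}(V) = \HH^*(\bar{B},V)$.

For $1 \le i < m$, the kernel of $B/x^{i+1}B \to B/x^iB$ has square zero and is isomorphic to $\bar{B}$. The connecting map
$$\beta \colon \Coh_{\Lambda}(B/x^iB) \to \HH^{*+1}(\bar{B})$$
is a derivation into a graded-commutative ring. Thus $\beta(\zeta^p) = p \bar{\zeta}^{\,p-1} \beta(\zeta) = 0$ for every $\zeta$ of even degree, where $\bar{\zeta}$ is the reduction of $\zeta$ modulo $x$. By induction on $i$, every homogeneous element of $\HH^*(\bar{B})$ has a power which lifts to $\Coh_{\Lambda}$. Hence $\HH^*(\bar{B})$ is a finitely generated module over some finitely generated graded subalgebra $R'$ of $\Coh_{\Lambda}$.

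By Theorem \ref{thm:algebras}, the algebra $\bar{B}$ satisfies \Fgb. Filtering $V$ by the powers of $x$, we conclude that $\Coh_{\Lambda}(V)$ is finitely generated over $R'$ for every $V$. The case $V = B$ gives the first assertion.

If a $B$-module $M$ is free over $\Lambda$, then its bar resolution over $\Lambda$ is a projective resolution. So $\Ext_B^*(M,N) = \Coh_{\Lambda}(\Hom_{\Lambda}(M,N))$ is finitely generated over $R$. Finally, truncating a projective resolution of $W$ far to the left gives a bounded complex of $B$-modules which are free over $\Lambda$. The second assertion follows.

\smallskip
\emph{Step 2. There is a cochain $y \in C^2$ such that $\delta y \in C_{\Lambda}$, and whose restriction to $\Lambda$ is the cocycle $\chi$ given, for $0 \le i,j < m$, by}
$$\chi(x^i,x^j) = \begin{cases} x^{i+j-m} & \text{if } i+j \ge m, \\ 0 & \text{otherwise.} \end{cases}$$

Let $\tilde{B}$ be the free $k[x]$-module on the chosen basis of $B$. Lifting the structure constants of $B$ gives a unital $k[x]$-bilinear product $*$ on $\tilde{B}$, which need not be associative. Let $a \mapsto \tilde{a}$ be the $k$-linear section $B \to \tilde{B}$ which lifts coordinates to polynomials of degree less than $m$. Define
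$$y(a,b) = x^{-m} \bigl( \tilde{a} * \tilde{b} - \widetilde{ab} \, \bigr) \quad \text{modulo } x^m.$$
This is a normalized cochain which restricts to $\chi$. Expanding both triple products gives
$$\delta y(a,b,c) = x^{-m} \bigl( \tilde{a} * (\tilde{b} * \tilde{c}) - (\tilde{a} * \tilde{b}) * \tilde{c} \bigr) \quad \text{modulo } x^m.$$
The associator of $*$, divided by $x^m$, is a $k[x]$-trilinear map on $\tilde{B}$. Hence $\delta y$ is $\Lambda$-trilinear.

\smallskip
\emph{Step 3. For some power $q$ of $p$, there is a cocycle $\eta \in C^{2q}$ whose restriction to $\Lambda$ is $\chi^q$.}

Put $\omega = \delta y$, and for $f \in C^n$ define $Df \in C^{n+2}$ by
$$(Df)(a_1, \dots, a_{n+2}) = \sum_{i=1}^n f \left( a_1, \dots, a_{i-1}, \omega(a_i,a_{i+1},a_{i+2}), a_{i+3}, \dots, a_{n+2} \right).$$
Then $D$ is a derivation of the cup product, and it preserves $C_{\Lambda}$. Since $\omega$ is a cocycle, Gerstenhaber's homotopy formula \cite[Theorem 3]{Ge} reads
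\begin{equation}\label{eq:homotopy}
D \delta f - \delta D f = \omega f - (-1)^{n} f \omega.
\end{equation}
(Both sides are graded derivations in $f$, so it is enough to check this for $n = 0$ and $n = 1$.)

Let $C[z;D]$ be the Ore extension of $C$ by a variable $z$ of degree two, with $fz - zf = Df$ for $f \in C$. Equation \eqref{eq:homotopy} says precisely that these relations are compatible with setting $\delta z = \omega$. Thus $C[z;D]$ is a differential graded algebra containing $C$.

In commuting variables over $\mathbb{F}_p$ we have $\sum_{j=0}^{p^i-1} X^j Y^{p^i-1-j} = (Y-X)^{p^i-1}$. Apply this to left and right multiplication by $z$. We obtain
$$\omega_i := \delta \bigl( z^{p^i} \bigr) = \sum_{j=0}^{p^i-1} z^j \omega z^{p^i-1-j} = D^{p^i-1} \omega.$$
So $\omega_i$ is a cocycle of degree $2p^i+1$ which lies in $C_{\Lambda}$.

The ring $\Coh_{\Lambda}$ is Noetherian by Step 1. Hence, for some $l \ge 1$, there is a relation
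$$\omega_l = \sum_{i < l} c_i \omega_i + \delta g,$$
where $c_i \in C_{\Lambda}$ is a cocycle of degree $2(p^l - p^i)$, and $g \in C_{\Lambda}$ has degree $2p^l$. With $q = p^l$, the element
$$\xi = z^q - \sum_{i<l} c_i z^{p^i} - g$$
is therefore a cocycle. The element $z-y$ is also a cocycle, and its powers form a basis of $C[z;D]$ as a left $C$-module. Write $\xi = \sum_j \eta_j (z-y)^j$ with $\eta_j \in C$. Then $\sum_j \delta(\eta_j)(z-y)^j = 0$, so $\eta = \eta_0$ is a cocycle of degree $2q$.

Let $\res \colon C \to C'$ be restriction to the algebra $C'$ of cochains on $\Lambda$ with values in $B$. A normalized $\Lambda$-multilinear cochain of positive degree vanishes on $\Lambda$. So $\res$ kills $\omega$, $g$, and all the $c_i$, and it also kills the image of $D$. It therefore extends to a ring homomorphism from $C[z;D]$ to the ordinary polynomial ring $C'[z]$. Applying it to $\xi$ gives
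$$z^q = \sum_j \res(\eta_j)(z-\chi)^j.$$
Expanding $z^q = (\chi + (z - \chi))^q$ and comparing constant terms in $z - \chi$, we obtain $\res(\eta) = \chi^q$.

\smallskip
\emph{Step 4. Conclusion.}

The image of $\chi$ in $\Ext_{\Lambda}^2(k,k) = \HH^2(\Lambda,k)$ is the class of the algebra extension $k[x]/(x^{m+1}) \to \Lambda$, which does not split. By Remark \ref{rem:periodic}, the cone of $\psi_k(\chi)$ is perfect over $\Lambda$. By induction on length and the octahedral axiom, the same holds for the cone of $\psi_M(\chi)^q$, for every $\Lambda$-module $M$.

Now let $M,N$ be $B$-modules, and let $W$ be the cone of $\psi_M(\eta)$. By Step 3, the restriction of $\psi_M(\eta)$ to $\Lambda$ is $\psi_M(\chi)^q$, so $W$ is perfect over $\Lambda$. Step 1 and Lemma \ref{lem:cone} show that $\Ext_B^*(M,N)$ is finitely generated over $R[\eta]$. Thus $R[\eta]$ is large, and $B$ satisfies \Fg\ by Theorem \ref{thm:algebras}.
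\end{proof}

We end with the applications to Hopf algebras. We say that a Hopf algebra $H$ satisfies \Fgt\ if $\mod H$ does, and we write $H^+$ for the kernel of the counit $\varepsilon$.

\begin{corollary}\label{cor:central}
Let $H$ be a finite-dimensional Hopf algebra over any field, and $Z$ a Hopf subalgebra contained in its center. If $H/Z^+H$ satisfies \Fgt, then so does $H$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:algebras} and \ref{thm:main}, we may assume that $k$ is algebraically closed. Let $\epsilon \in Z$ be the primitive idempotent with $\varepsilon(\epsilon) = 1$. By the structure theory of finite group schemes \cite[Sections 11.4 and 14.4]{Wa}, we have
$$\epsilon Z \simeq k[x_1, \dots, x_c]/(x_1^{m_1}, \dots, x_c^{m_c}),$$
with $c = 0$ in characteristic zero. By the Nichols--Zoeller theorem \cite{NZ}, the algebra $\epsilon H$ is free over $\epsilon Z$.

Put $B_i = \epsilon H/(x_1, \dots, x_i)$. Then $B_c = H/Z^+H$ satisfies \Fg\ by Theorem \ref{thm:main}. Each $B_{i-1}$ is free over $k[x_i]/(x_i^{m_i})$, so Theorem \ref{thm:deformation} and descending induction show that $B_0 = \epsilon H$ satisfies \Fg. The block of the trivial module is a direct factor of $\epsilon H$, and so statement (3) of Theorem \ref{thm:main} holds.
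\end{proof}

\begin{corollary}\label{cor:local}
Let $H$ be a finite-dimensional Hopf algebra over any field. If both $H$ and its dual $H^*$ are local algebras, then $H$ satisfies \Fgt\ and \Fg.
\end{corollary}

\begin{proof}
We first show that every simple module $S$ over the Drinfeld double $D(H) = H^* \cdot H$ is trivial. Since $H$ is local, there is a nonzero $v \in S$ with $hv = \varepsilon(h)v$ for all $h \in H$. Since $H^*$ is local, there is a nonzero functional $\lambda$ on $S$ with $\lambda(fu) = \varepsilon(f) \lambda(u)$ for all $f \in H^*$ and $u \in S$. Then $\lambda(av) = \varepsilon(a)\lambda(v)$ for all $a \in D(H)$. As $v$ generates $S$, this shows that $\lambda$ is a homomorphism onto the trivial module. So $S$ is trivial.

Modules over the double may be identified with Yetter--Drinfeld modules \cite[Section 7.15]{EGNO}. The space $H$ is such a module, under the adjoint action and the coaction $\Delta$, and $k1$ is a submodule. If $H \neq k$, then $H/k1$ contains a trivial submodule, spanned by the image of some nonzero $x \in H^+$. This means that
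$$\Delta(x) - 1 \ot x \in H \ot 1 \qquad \text{and} \qquad \operatorname{ad}(h)(x) - \varepsilon(h)x \in k1$$
for all $h \in H$. Applying the counit, we see that $x$ is primitive and invariant under the adjoint action, hence central.

The subalgebra $Z$ generated by $x$ is thus a nontrivial central Hopf subalgebra. The quotient $H/Z^+H$ is local, its dual is local as a subalgebra of $H^*$, and its dimension is smaller than that of $H$. Now \Fgt\ follows from Corollary \ref{cor:central} by induction on the dimension, and \Fg\ follows from Theorem \ref{thm:main}.
\end{proof}

In particular, the Etingof--Ostrik conjecture holds for every finite-dimensional Hopf algebra with a Hopf grading $H = \bigoplus_{n \ge 0} H_n$ such that $H_0 = k$. Neither commutativity nor cocommutativity is required.

\end{document}
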